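# Twistor group deformations of complete hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bielawski showed that a regular, almost free, symplectic action of a negative twistor group deforms a hyperkähler metric locally. We remove the hypotheses of negativity, regularity and freeness, give an explicit domain of existence, and give a condition under which the deformation is complete. For twistor groups generated by functions of a torus moment map, we determine all complete deformations of an arbitrary complete hyperkähler manifold. The main tool is a sharp growth theorem for holomorphic sections over the twistor space. It also shows that every triholomorphic isometric action of a compact connected group on a complete hyperkähler manifold extends to the complexified group.

## 1. Introduction

### Setting

Let $(M^{4n},g,I,J,K)$ be a connected hyperkähler manifold, with $g$ positive definite. Write $I_1,I_2,I_3$ for $I,J,K$ and $\omega_a=g(I_a\cdot,\cdot)$. Let $\rho$ be the distance from a base point $o$, and $B(R)=\{\rho\le R\}$. All balls are closed.

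The twistor space is $Z=M\times\mathbb P^1$. Its fibre over $\zeta$ has a complex structure $I_\zeta$, with $(0,1)$-vectors $v+\zeta Jv$ for $v\in T^{0,1}_IM$, and the holomorphic symplectic form
$$\omega(\zeta)=(\omega_2+i\omega_3)+2i\zeta\omega_1+\zeta^2(\omega_2-i\omega_3).\tag{1}$$
The real structure is $\tau(x,\zeta)=(x,-1/\bar\zeta)$. Let $\mathcal V$ be the vertical holomorphic tangent bundle.

A *twistor group* [B1] is a holomorphic family of complex Lie groups over $\mathbb P^1$ with a real structure. We need only the following infinitesimal data of a symplectic action: a holomorphic bundle $\mathcal L\to\mathbb P^1$ with a real structure, and a real holomorphic map from its pull-back to $\mathcal V$ that sends each element of $\mathcal L_\zeta$ to a vector field preserving $\omega(\zeta)$.

A *twisting form* is a smooth section $\beta=b\,d\bar\zeta$ of $\mathcal V\otimes\Lambda^{0,1}\mathbb P^1$ such that

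- on each fibre, $b$ is holomorphic and preserves $\omega(\zeta)$;
- the real bundle map $\beta+\bar\beta:T\mathbb P^1\to TM$ is $\tau$-invariant.

Let $Z_\beta$ be $M\times\mathbb P^1$ with $(0,1)$-vectors spanned by $T^{0,1}_\zeta M$ and $\partial_{\bar\zeta}+b$. The first condition makes this structure integrable and $\omega(\zeta)$ holomorphic. The second makes $\tau$ antiholomorphic. The fibres of $Z_\beta$ are those of $Z$.

Choose real Dolbeault representatives $\alpha_\lambda$ of the classes $\lambda\in H^1_{\mathbb R}(\mathbb P^1,\mathcal L)$, linearly in $\lambda$. The action sends them to twisting forms $\beta_\lambda$. If the action integrates to a twistor group, local solutions of $\bar\partial\gamma_i\,\gamma_i^{-1}=\alpha_\lambda$ identify $Z_{\beta_\lambda}$ with $Z$ reglued by the cocycle $\gamma_i^{-1}\gamma_j$. These are the deformed twistor spaces of [B1, §2].

### Previous results

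Bielawski [B1, Theorem 2.5] assumes that a twistor group acts regularly, almost freely and symplectically, and that all summands of its Lie algebra have negative degree. He obtains hyperkähler manifolds $M_\lambda$ in an unspecified neighbourhood of $M$ in the space of orbits. For each complex structure, $M_\lambda$ is isomorphic to an open subset of $M$. Dunajski and Mason [DM] place such families in the hyperkähler hierarchy. Both results are local.

Complete deformations have been constructed as hyperkähler quotients. These are the Taub–NUT deformations (see [B2]) and their non-abelian versions, due to Dancer–Swann [DS1] and Hattori [H]. Hattori proves that the holomorphic symplectic structure is unchanged when one starts from a linear action on $\mathbb H^N$.

Swann [S] constructs invertible twists along a triholomorphic circle action from harmonic functions of the moment map. Complete manifolds with a tri-Hamiltonian torus of the maximal rank $n$ are classified in [B2, S, DS2]. The extension of a compact group action to the complexified group is a hypothesis in [B1], [H] and [M].

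### New results

Let $W\to M$ be a Hermitian bundle with a unitary connection whose curvature has type $(1,1)$ for every $I_\zeta$. Its pull-back to $Z$ is holomorphic. Put $W(m)=W\otimes\mathcal O(m)$, with the Fubini–Study metric on $\mathcal O(m)$.

**Theorem A (growth).** *Let $M$ be complete and let $\sigma$ be a holomorphic section of $W(m)$, $m\ge1$. Then*
$$R\longmapsto R^{-m}\max_{B(R)\times\mathbb P^1}|\sigma|$$
*is non-increasing. If $M$ has at most quadratic volume growth, then $\sigma(\cdot,\zeta)$ is parallel for each $\zeta$.*

No curvature bound is assumed. The exponent is attained on flat space.

**Corollary A′.** *Let $M$ be complete.*

1. *The vector field generated by a summand $\mathcal O(-p)\subset\mathcal L$, $p\ge0$, is $O(\rho^{p+1})$. In particular, triholomorphic Killing fields grow at most linearly.*
2. *Every triholomorphic isometric action of a compact connected Lie group extends to a holomorphic action of its complexification on $Z$, hence on every $(M,I_\zeta)$.*
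3. *If $M$ has at most quadratic volume growth and no nonzero parallel vector field, every infinitesimal twistor group action is zero.*

Part 3 applies, for example, to non-flat ALG and ALH spaces.

A *scale function* is a 1-Lipschitz function $r:M\to(0,\infty)$ such that $B(x,r(x))$ is compact and $|\sec|\le r(x)^{-2}$ on it. Every $M$ has one: take half the supremum of the admissible radii $\le1$.

**Theorem B (deformation).** *There is $\varepsilon=\varepsilon(n)>0$ with the following property. For any $M$, any scale function $r$ and any twisting form $\beta$, set*
$$U_\beta=\Big\{x:\ \max_{B(x,r(x))\times\mathbb P^1}|\beta|<\varepsilon\, r(x)\Big\}.$$

1. *The open set $U_\beta$ carries a hyperkähler metric $g_\beta$, with $\frac12g\le g_\beta\le2g$, whose twistor space is an open subset of $Z_\beta$. For every $\zeta$, it is isomorphic as a holomorphic symplectic manifold to an open subset of $(M,I_\zeta)$.*
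2. *If $M$ is complete and $U_\beta=M$, then $g_\beta$ is complete and these isomorphisms are onto $M$.*
3. *For any infinitesimal symplectic action, $\{(x,\lambda):x\in U_{\beta_\lambda}\}$ is an open neighbourhood of $M\times\{0\}$ on which the metrics vary smoothly. Suppose that $M$ is complete, that $|\sec|\le C(1+\rho)^{-2s}$ with $0\le s\le1$, and that all summands of $\mathcal L$ have degree $\ge-p$, where $p\ge1$. Then, for some $c>0$,*
$$U_{\beta_\lambda}\supset\{1+\rho<c\,|\lambda|^{-1/(p+1-s)}\}.$$
*For $s=1$ and $p$ even, the exponent is optimal.*

Next, let a torus $T$ of any rank act effectively on $M$, preserving the hyperkähler structure, with moment map $\mu:M\to\mathfrak t^*\otimes\mathbb R^3$. Write $Y_A$ for the Killing field of $A\in\mathfrak t$. In a basis of $\mathfrak t$ we have $d\mu^i_a=\iota_{Y_i}\omega_a$. Form $\mu(\zeta)$ as in (1). Call $\beta$ *of torus type* if
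$$b=\sum_i\frac{\partial F}{\partial\eta^i}\big(\mu(\zeta),\zeta\big)\,Y_i^{1,0},$$
where $F\,d\bar\zeta$ is a smooth $(0,1)$-form on $\mathbb P^1$ with values in polynomial maps $\mathfrak t^*_{\mathbb C}\otimes\mathcal O(2)\to\mathcal O(2)$ of bounded degree. This covers every Hamiltonian twistor group whose moment map is polynomial in $\mu$. Such actions are usually neither regular nor almost free.

For $y\in\mathfrak t^*\otimes\mathbb R^3$ put $y_\pm=y_2\pm iy_3$ and $\eta_y=y_++2i\zeta y_1+\zeta^2y_-$. Define a quadratic form $h(y)$ on $\mathfrak t^*$, polynomial in $y$, by
$$h_{ij}(y)=-\frac1\pi\int_{\mathbb C}\frac{\partial^2F}{\partial\eta^i\partial\eta^j}(\eta_y(\zeta),\zeta)\,d\mathrm{Area}(\zeta).$$

We show in §4 that, for complete $M$, the twistor lines deform to a connected component of the space of real sections of $Z_\beta$, again parametrised by $M$. Let $M_\beta^+\subset M$ be the open set where the induced metric $g_\beta$ exists and is positive definite. For $\xi\in\mathfrak t^*$ define
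$$V_\xi=\sup_{A\in\mathfrak t}\big(2\xi(A)-|Y_A|^2\big),\qquad \Gamma(\xi)=\inf_MV_\xi,\qquad \mathfrak f=\{\xi:V_\xi\text{ is constant}\}.$$
Where the Gram matrix $G=(g(Y_i,Y_j))$ is invertible, $V_\xi=G^{-1}(\xi,\xi)$.

**Theorem C (classification).** *Let $M$ be complete. Then $\Gamma$ is a quadratic form, and $\mathfrak f=\{GA:Y_A\text{ is parallel}\}$. For $\beta$ of torus type, the following are equivalent.*

1. *Some connected component of $M_\beta^+$ is complete.*
2. *$M_\beta^+=M$.*
3. *$h$ is a constant form $q$, and $q+\Gamma$ is positive semidefinite on $\mathfrak t^*$ and positive definite on $\mathfrak f$.*

*In that case $(M,g_\beta)$ is complete, depends only on $q$ up to isometry, and is isomorphic to $M$ as a holomorphic symplectic manifold for every $\zeta$. Every constant form $q$ arises from some $\beta$.*

So if no nonzero $Y_A$ is parallel, the complete deformations are parametrised by the closed cone $\{q\ge-\Gamma\}$. The forms $q\geq 0$ give the known Taub–NUT deformations. The new assertions, for arbitrary rank, are completeness on the whole cone, including its boundary, and incompleteness of everything else.

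**Corollary C′.** *Let $M$ be complete, let $\dim T=n$, and suppose the $Y_A$ are bounded, as on multi-Taub–NUT spaces. Then the moment map of every Hamiltonian twistor group action is polynomial in $\mu$. Hence Theorem C covers all deformations by Hamiltonian twistor groups.*

For twisting forms not of torus type we obtain only the sufficient condition B(2), not a classification.

The proof of Theorem A is modelled on Liu's three-circle theorem [L]. It uses quaternionic plurisubharmonicity (see [AV]) and the quaternionic Hessian comparison (see [KLZ]). The Dolbeault description of deformations and Kodaira's stability of twistor lines are standard. What is new in Theorem B is the uniform estimate and its global consequences. The use of potential theory for $G^{-1}$ follows the maximal rank case [B2, S, DS2].

## 2. Growth

For a quaternionic line $L\subset T_xM$, let $\Delta_L$ be the trace of $\nabla^2$ over $L$. Choose a unitary basis $e_1$, $e_2=J\bar e_1$ of $L^{1,0}_I$. The curvature $R^W$ is $J$-invariant, so $\sum_jR^W(e_j,\bar e_j)=0$. Hence, for sections $s$ of $W$,
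$$\Delta_Ls=2\sum_j\nabla^2_{e_j,\bar e_j}s.\tag{2}$$
In particular, $I$-holomorphic sections satisfy $\Delta_Ls=0$. By rotation, the same holds for $I_\zeta$-holomorphic sections.

Call a continuous function $V:M\to(-\infty,\infty]$ *$\mathbb H$-superharmonic* if, whenever $V(x)<\infty$, there is a smooth $\tilde V\ge V$ near $x$ with $\tilde V(x)=V(x)$ and $\Delta_L\tilde V(x)\le0$ for all $L$.

**Lemma 1.** *Let $\sigma$ be a holomorphic section of $W(m)$, $m\geq1$, and put $N(x)=\max_\zeta|\sigma(x,\zeta)|$. Then $N^{-2/m}$ is $\mathbb H$-superharmonic.*

*Proof.* In the standard trivialisation of $\mathcal O(m)$ we have $\sigma=\sum_{j=0}^m\sigma_j\zeta^j$, with $\sigma_j$ sections of $W$. Its norm is $|\sum\sigma_j\zeta^j|\,(1+|\zeta|^2)^{-m/2}$. Holomorphicity means
$$\nabla_v\sigma=-\zeta\,\nabla_{Jv}\sigma\qquad(v\in T^{0,1}_IM).\tag{3}$$

Let $N(x_0)>0$. After rotating the complex structures and scaling $\sigma$, assume that the maximum at $x_0$ is attained at $\zeta=0$ and equals $1$. Then $|\sigma_0|=1$ and $\langle\sigma_1,\sigma_0\rangle=0$ at $x_0$.

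For $w\in T^{1,0}_{x_0}M$ put $\alpha(w)=\langle\nabla_w\sigma_0,\sigma_0\rangle$, the product being linear in the first slot. Choose a local $I$-holomorphic function $z$ with
$$z(x_0)=0,\qquad dz(w)=-\tfrac1m\,\overline{\alpha(J\bar w)}\quad\text{at }x_0.$$
This is possible because the right side is complex linear in $w$. Set
$$s(x)=\sum_j\sigma_j(x)z(x)^j,\qquad f=\tfrac12\log|s|^2-\tfrac m2\log(1+|z|^2).$$
Then $f\le\log N$, with equality at $x_0$.

By (3), $\nabla_vs=-z\,(\nabla_{Jv}\sigma)|_{\zeta=z}$ for $v$ of type $(0,1)$. So at $x_0$,
$$\nabla_vs=0,\qquad \nabla^2_{w,v}s=-dz(w)\nabla_{Jv}\sigma_0,\qquad\langle\nabla_ws,s\rangle=\alpha(w).$$

Fix $L$ and put $Q=\sum_j|\alpha(e_j)|^2=\sum_j|\alpha(J\bar e_j)|^2$. By (2), $\langle\Delta_Ls,s\rangle=2Q/m$. Therefore
$$\Delta_L|s|^2=\frac{4Q}m+2\sum_j|\nabla_{e_j}s|^2\ge\frac{4Q}m+2Q.$$
The restriction of $d|s|^2$ to $L$ has squared norm $2Q$, and $\Delta_L\log(1+|z|^2)=2Q/m^2$. Hence
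$$\Delta_Lf\ge\frac{2Q}m-\frac Qm=\frac Qm,\qquad \big|df|_L\big|^2=\frac Q2 .$$
The function $\tilde V=e^{-2f/m}$ thus satisfies $\Delta_L\tilde V=-\frac2m\Delta_Lf+\frac4{m^2}\big|df|_L\big|^2\le0$ at $x_0$. ∎

**Lemma 2.** *Let $M$ be complete and let $V\ge0$ be an increasing limit of $\mathbb H$-superharmonic functions $V_j$. If $V\ge c>0$ on $B(R_0)$, then $V\ge cR_0^2/\rho^2$ outside $B(R_0)$.*

*Proof.* For a unit vector $u$, pair the Bianchi identity for $u,Iu,Ju$ with $Ku$. This gives
$$\sec(u,Iu)+\sec(u,Ju)+\sec(u,Ku)=0.$$
Let $d$ be the distance from a point, and suppose $d$ is smooth at $x$. Let $\gamma:[0,\ell]\to M$ be the minimising geodesic to $x$, and $L=\mathbb H\gamma'(\ell)$. Insert the three fields $(t/\ell)I_a\gamma'$ in the index form and add. The curvature terms cancel, so
$$\Delta_Ld\le3/\ell.\tag{4}$$

Put $\phi(t)=c(R_0/t)^{2+\epsilon}-\epsilon$. Then $\phi'<0$ and $\phi''+3\phi'/t>0$. We claim that $\phi(\rho)-V_j$ has no local maximum at a point $x\neq o$ where $V_j$ is finite.

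Suppose it has one. Take a minimising geodesic $\gamma$ from $o$ to $x$ and use Calabi's trick: for small $\delta>0$, the function $\rho_\delta=\delta+d(\gamma(\delta),\cdot)$ is smooth near $x$, is at least $\rho$, and equals $\rho$ at $x$. So $\phi(\rho_\delta)-\tilde V_j$ has a local maximum at $x$. But by (4), for the radial quaternionic line $L$ and small $\delta$,
$$\Delta_L\big(\phi(\rho_\delta)-\tilde V_j\big)\ge\phi''(\rho)+\frac{3\phi'(\rho)}{\rho-\delta}>0.$$
This proves the claim.

Take $R$ with $\phi(R)<0$. On the compact annulus $R_0\le\rho\le R$, the maximum of $(\phi(\rho)-V_j)^+$ is bounded by its maximum on the spheres $\rho=R_0$ and $\rho=R$. There $\phi(\rho)\le V$, so this maximum tends to $0$ by Dini's theorem. Thus $V\ge\phi(\rho)$ on the annulus. Let $R\to\infty$ and then $\epsilon\to0$. ∎

*Proof of Theorem A.* Apply Lemma 2 to $V=N^{-2/m}$. For $R\ge R_0$ it gives $\max_{B(R)}N\le(R/R_0)^m\max_{B(R_0)}N$.

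If the volume growth is at most quadratic, $M$ is parabolic [CY]: positive superharmonic functions are constant. The Laplacian is a sum of $n$ operators $\Delta_L$, so $\min(V,c)$ is superharmonic for every $c>0$. Hence $N$ is constant. By (2), the bounded function $|\sigma(\cdot,\zeta)|^2$ has Laplacian $2|\nabla\sigma(\cdot,\zeta)|^2\geq0$. It is therefore constant, and $\nabla\sigma(\cdot,\zeta)=0$. ∎

*Proof of Corollary A′.* The bundle $E=T^{1,0}_IM$, with the Levi-Civita connection, has curvature of type $(1,1)$ for all $I_\zeta$. There is a standard holomorphic isometry $\mathcal V\cong E(1)$. On $\mathcal V=T_{\mathbb C}M/T^{0,1}_\zeta M$ it is $w+v\mapsto w-\zeta Jv$, where $w$ and $v$ have types $(1,0)$ and $(0,1)$ for $I$.

A map $\mathcal O(-p)\to\mathcal V$ is thus a section of $E(p+1)$, and a triholomorphic Killing field gives such a map with $p=0$. Theorem A gives (1). It also gives (3), because $\mathcal L$ is a quotient of a sum of copies of $\mathcal O(-p)$ for large $p$.

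For (2), the complexified Lie algebra acts on $Z$ by holomorphic vertical fields, whose real forms are $Y+I_\zeta Y'$. They grow at most linearly on a complete manifold, so their flows are complete. By Palais's theorem [P], a finite-dimensional Lie algebra of complete vector fields integrates to an action of the simply connected group. A compact group and its complexification have the same fundamental group. That group acts trivially because the compact group acts, so the action descends. ∎

## 3. The deformation theorem

We use [HKLR, Theorem 3.3]. Suppose a holomorphic fibration over $\mathbb P^1$ has a fibrewise $\mathcal O(2)$-valued symplectic form and a compatible real structure covering the antipodal map. Then its real sections with normal bundle $\mathcal O(1)^{2n}$ form a pseudo-hyperkähler manifold, whose Kähler forms are read off as in (1). These forms determine the metric, through $I=-\omega_2^{-1}\omega_3$ and $g=\omega_1(\cdot,I\cdot)$.

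**Lemma 3.** *Let $U$ be a $4n$-manifold, and let $\zeta\mapsto\Phi_\zeta(x)\in M$, for $x\in U$, be a smooth family of real holomorphic sections of $Z_\beta$. Then $\Phi_\zeta^*\omega(\zeta)$ has the form (1) for three closed real forms $\omega_a^\beta$.*

*If every $\Phi_\zeta$ is a local diffeomorphism, these are the Kähler forms of a pseudo-hyperkähler metric, and $\Phi$ is a local isomorphism from its twistor space to $Z_\beta$.*

*Proof.* Tangent vectors at $x$ give real holomorphic sections of the normal bundle $\nu$ of the section through $x$. Pairing two of them by $\omega(\zeta)$ gives a real section of $\mathcal O(2)$. This proves the first claim.

If all $\Phi_\zeta$ are local diffeomorphisms, $\nu$ is globally generated. Since $\nu\cong\nu^*(2)$, it has degree $2n$, and so $h^0(\nu)=4n$. Every real section therefore comes from $T_xU$, and nonzero real sections vanish nowhere.

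If $\nu$ had a summand of degree $\ge2$, the sections vanishing at $0$ and $\infty$ would form a nonzero $\tau$-invariant space. That space would contain a nonzero real section, which is impossible. Hence $\nu\cong\mathcal O(1)^{2n}$. By Kodaira's theorem $U$ is locally the space of real sections, and [HKLR] applies. ∎

*Proof of Theorem B.* In Steps 1–3, constants depend only on $n$.

**Step 1: the sections.** Fix $x_0\in U_\beta$ and rescale $g$ so that $r(x_0)=1$. By the curvature bound, $\exp_{x_0}$ is an immersion on the unit ball $D_1\subset T_{x_0}M$. Pull everything back to $D_1$.

The metric is Ricci-flat, so interior estimates bound all covariant derivatives of the curvature on $D_{1/2}$. Hence $g$ and the $I_a$ have uniform $C^k$ bounds there in normal coordinates. By (2), each field $b(\cdot,\zeta)$ is harmonic. So the derivatives of $\beta$ along $D_{1/4}$, up to any fixed order, are $O(\varepsilon)$.

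Trivialise the tangent bundle by radial parallel transport. For $x\in D_{1/8}$ we look for a section $s(\zeta)=\exp_xv(\zeta)$, where $v\in W^{1,4}(\mathbb P^1,T_xM)$ is invariant under the antipodal map and has mean zero. Let $j$ be the complex structure of $\mathbb P^1$. The section is holomorphic in $Z_\beta$ exactly when
$$\tfrac12(ds+I_\zeta\circ ds\circ j)-(\beta+\bar\beta)(s)=0.\tag{5}$$

Parallel transport back to $x$ along the geodesics $\exp_x(tv(\zeta))$ commutes with $I_\zeta$. It turns the left side of (5) into a map $\mathcal F_\beta(x,v)$ with values in the antipodally invariant $L^4$ $(0,1)$-forms. Since $W^{1,4}\subset C^0$, this map is smooth, with uniform $C^2$ bounds for small $v$. Moreover $\mathcal F_\beta-\mathcal F_0=O(\varepsilon)$ in $C^2$, and $\mathcal F_0(x,0)=0$.

The derivative $D_v\mathcal F_0(x,0)$ is the $\bar\partial$-operator of $\mathcal O(1)^{2n}$. It is surjective, and its antipodally invariant kernel consists of the constants. So it is an isomorphism between our spaces, and it does not depend on $x$ or $M$.

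The implicit function theorem now gives $\delta=\delta(n)>0$ such that, for small $\varepsilon$, there is a unique solution $v_x$ with $\|v_x\|\le\delta$. It satisfies
$$\|v_x\|+\|\partial_xv_x\|\le C\varepsilon.$$
By elliptic regularity it is smooth in $(x,\zeta)$ and in any parameters of $\beta$. The maps $\tilde\Phi_\zeta(x)=\exp_xv_x(\zeta)$ are $C\varepsilon$-close to the identity in $C^1(D_{1/8})$. They are therefore injective local diffeomorphisms.

**Step 2: the metric.** For each $x_0\in U_\beta$, let $v_{x_0}$ be the solution at the centre of its own ball, and put $\Phi_\zeta(x_0)=\exp_{x_0}v_{x_0}(\zeta)$.

Suppose $\tilde x\in D_{1/8}$ lies over $x\in U_\beta$. Then $r(x)\le9/8$, so $\|v_x\|\le2C\varepsilon\le\delta$. By uniqueness, $v_x$ is the solution at $\tilde x$. Thus $\tilde\Phi_\zeta$ lifts $\Phi_\zeta$.

It follows that $\Phi$ is smooth and that each $\Phi_\zeta$ is a local diffeomorphism. Lemma 3 gives a pseudo-hyperkähler metric $g_\beta$ with $|\omega_a^\beta-\omega_a|\le C\varepsilon$. For small $\varepsilon$ this implies $\frac12g\le g_\beta\le2g$.

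**Step 3: injectivity and completeness.** Suppose $\Phi_\zeta(x_0)=\Phi_\zeta(x)$, where $r(x)\le r(x_0)=1$. The two geodesics defining these points form a path from $x_0$ to $x$ of length at most $2C\varepsilon$. Lift it to $D_{1/8}$, starting at $0$. Its endpoint $\tilde x$ satisfies $\tilde\Phi_\zeta(\tilde x)=\tilde\Phi_\zeta(0)$. Hence $\tilde x=0$ and $x=x_0$. This proves (1).

If $M$ is complete and $U_\beta=M$, then $g_\beta\ge\frac12g$ is complete. The metric $\Phi_\zeta^*g\ge\frac12g$ is complete too. So $\Phi_\zeta$ is a covering map, hence onto. This proves (2).

**Step 4: the radius.** The first assertion of (3) follows from the construction. Under the curvature hypothesis, $r=c(1+\rho)^s$ is a scale function for small $c$. Corollary A′ gives $|\beta_\lambda|\le C|\lambda|(1+\rho)^{p+1}$, and the stated inclusion follows. Optimality is proved at the end of §4. ∎

## 4. Deformations of torus type

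In this section $M$ is complete. By Corollary A′, $T_{\mathbb C}$ acts on $Z$.

The constants $Y_j\mu^i_a$ vanish because the orbits of $T$ are compact. So, if $\mathfrak a\subset T_xM$ is the tangent space to the orbit, the spaces $\mathfrak a,I\mathfrak a,J\mathfrak a,K\mathfrak a$ are mutually orthogonal. Regard $Y$ as a map $\mathfrak t\to T_xM$, so that $G=Y^*Y$. The open set $M^\circ$ where $G$ is invertible is dense, and $\mu$ is a submersion on it. Repeated indices $i,j$ are summed.

### 4.1 The deformed metric

For $y\in\mathfrak t^*\otimes\mathbb R^3$, let $f_y:\mathbb P^1\to\mathfrak t_{\mathbb C}$ be the solution of mean zero of
$$\partial_{\bar\zeta}f_{y,i}=\frac{\partial F}{\partial\eta^i}(\eta_y(\zeta),\zeta).$$
It exists because $H^1(\mathbb P^1,\mathcal O)=0$, and it is polynomial in $y$. The reality of $\beta$ gives $f_y(-1/\bar\zeta)=\overline{f_y(\zeta)}$ for $y$ in the open set $\mu(M^\circ)$, hence for all $y$. Since $T_{\mathbb C}$ preserves $\mu(\zeta)$, the formula
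$$\Phi_\zeta(x)=\exp\big(f_{\mu(x)}(\zeta)\big)\cdot x\tag{6}$$
defines real holomorphic sections of $Z_\beta$. Here the action is the one on the fibre over $\zeta$.

Conversely, let $s$ be any real holomorphic section of $Z_\beta$. Then $\mu\circ s=\eta_y$ for some $y$, and $\exp(-f_y)\cdot s$ is a real holomorphic section of $Z$. This is a homeomorphism between the two spaces of real sections, and it varies continuously along $t\beta$, $0\le t\le1$.

The twistor lines of $M$ form a closed set of real sections of $Z$, which is also open by Kodaira's theorem. So (6) is the whole component obtained by deforming $M$. In particular, the manifold $U_\beta$ of Theorem B embeds isometrically in $M_\beta^+$.

The next formula is of generalised Gibbons–Hawking type; compare [HKLR] and [S].

**Lemma 4.** *The form $h$ is real. There are real 1-forms $\theta_i$, pulled back by $\mu$, such that, for $(a,b,c)$ a cyclic permutation of $(1,2,3)$,*
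$$\omega^\beta_c=\omega_c+\theta_i\wedge d\mu_c^i+h_{ij}(\mu)\,d\mu_a^i\wedge d\mu_b^j.\tag{7}$$

*Proof.* Differentiating (6) gives $\Phi_\zeta^*\omega(\zeta)=\omega(\zeta)+\mu^*(df_i\wedge d\eta^i)$, where $d$ acts on $y$.

The second derivatives $F_{ij}\,d\bar\zeta$ are smooth $\mathcal O(-2)$-valued forms, so $F_{ij}(\eta_y(\zeta),\zeta)=O(|\zeta|^{-4})$. Their Cauchy transforms $\kappa_{ij}$ are symmetric in $i,j$ and satisfy
$$\partial_{\bar\zeta}\kappa_{ij}=F_{ij},\qquad \kappa_{ij}=-h_{ij}/\zeta+O(|\zeta|^{-2}).$$
Thus $df_i-\kappa_{ij}d\eta^j$ is entire in $\zeta$, and equals $\zeta h_{ij}dy^j_-+O(1)$ at infinity. By Liouville's theorem,
$$df_i=\kappa_{ij}\,d\eta^j+\theta_i+h_{ij}(i\,dy_1^j+\zeta\,dy_-^j)$$
with $\theta_i$ independent of $\zeta$. Wedge with $d\eta^i$. The $\kappa$ term drops out by symmetry, and what remains has the form (1) with components
$$\Theta_c=\theta_i\wedge dy_c^i+h_{ij}\,dy^i_a\wedge dy^j_b.$$

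The $\Theta_c$ are real, by the reality of $f$ and $\eta$. They determine $h$, by restriction to $y_c=\text{const}$. They then determine $\theta$, by Cartan's lemma applied for each $c$. Hence $h$ and $\theta$ are real. ∎

Define $Pv=v+\theta_i(v)Y_i$, a unipotent endomorphism of $T_xM$. Define also the symmetric endomorphism $S=1+Yh(\mu)Y^*$, which is the identity on $\mathfrak a^\perp$. By (7),
$$\omega^\beta_c=P^*\big(\omega_c+h_{ij}\,d\mu^i_a\wedge d\mu^j_b\big).$$

Choose an orthonormal eigenbasis of $S$ on $\mathfrak a$. For a basis vector $e$ with eigenvalue $s$, let $e^0,\dots,e^3$ be dual to $e,Ie,Je,Ke$. The form in brackets is the direct sum of the forms $e^0\wedge e^c+s\,e^a\wedge e^b$ on the lines $\mathbb He$ and of $\omega_c$ on $(\mathbb H\mathfrak a)^\perp$. On $\mathbb He$ the triple is degenerate if $s=0$. Otherwise it has the metric
$$s^{-1}(e^0)^2+s\big((e^1)^2+(e^2)^2+(e^3)^2\big).$$
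Where $S$ is invertible, $\omega^\beta(\zeta)^n\wedge\overline{\omega^\beta(\zeta)}{}^n\ne0$. So each $\Phi_\zeta$ is a local diffeomorphism there, and Lemma 3 applies. We conclude that $M_\beta^+=\{S>0\}$.

If $\xi=Y^*w$ with $w\in\mathfrak a$, then $V_\xi=|w|^2$, so
$$\langle Sw,w\rangle=V_\xi+h(\mu)(\xi).\tag{8}$$
If $\xi$ is not of this form, then $V_\xi=\infty$. Therefore
$$M_\beta^+=\{x:\ V_\xi(x)+h(\mu(x))(\xi)>0\text{ for all }\xi\ne0\}.\tag{9}$$

Let $s_-\le1\le s_+$ be the extreme eigenvalues of $S$. A covector $\varphi$ that vanishes on $\mathfrak a$ is fixed by $P^*$. So on $M^+_\beta$,
$$s_-|\varphi|^2_{g_\beta}\le|\varphi|_g^2\le s_+|\varphi|^2_{g_\beta}.\tag{10}$$

### 4.2 The inverse Gram matrix

Fix an inner product on $\mathfrak t$. The smooth functions $V_\xi^\epsilon=(G+\epsilon)^{-1}(\xi,\xi)$ increase to $V_\xi$ as $\epsilon\downarrow0$.

**Lemma 5.** *$\Delta_LV_\xi^\epsilon\le0$ for every quaternionic line $L$.*

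*Proof.* Fix $x$ and put $A=(G(x)+\epsilon)^{-1}\xi$. Let $u$ range over an orthonormal basis $u_0,Iu_0,Ju_0,Ku_0$ of $L$. Differentiating the inverse matrix twice gives
$$\Delta_LV^\epsilon_\xi=-\Delta_L|Y_A|^2+2\sum_u(G+\epsilon)^{-1}\big((\partial_uG)A,(\partial_uG)A\big).$$

Put $w=\nabla_{u_0}Y_A$. The endomorphism $\nabla Y_A$ commutes with $I,J,K$, and $\Delta_LY_A=0$ by (2). Hence
$$\Delta_L|Y_A|^2=8|w|^2.\tag{11}$$
Commuting Killing fields satisfy $\langle\nabla_uY_A,Y_{A'}\rangle=\langle\nabla_uY_{A'},Y_A\rangle$. Hence
$$(\partial_uG)A=2Y^*\nabla_uY_A.\tag{12}$$

The operator $Y(G+\epsilon)^{-1}Y^*$ is at most the orthogonal projection onto $\mathfrak a$. So the second term of $\Delta_LV^\epsilon_\xi$ is at most
$$8\sum_u|\mathrm{pr}_{\mathfrak a}\nabla_uY_A|^2=8\,|\mathrm{pr}_{\mathbb H\mathfrak a}w|^2\le8|w|^2.$$
Together with (11), this proves the lemma. ∎

**Lemma 6.**

1. *$\Gamma$ is a quadratic form.*
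2. *Every harmonic function $u\le V_\xi$ on $M$ is constant.*
3. *If $\xi\notin\mathfrak f$, then $V_\xi>\Gamma(\xi)$ everywhere.*
4. *$\mathfrak f=\{GA:Y_A\text{ is parallel}\}$.*

*Proof.* Exhaust $M$ by relatively compact connected smooth domains $\Omega$. Let $u^\epsilon_{\Omega,\xi}$ be the harmonic function on $\Omega$ with boundary values $V^\epsilon_\xi$. It is a quadratic form in $\xi$. By Lemma 5 it lies between $0$ and $V^\epsilon_\xi$, and it decreases as $\Omega$ grows.

Since $V_\xi$ is finite on $M^\circ$, Harnack's theorem lets us pass to the limit $\epsilon\downarrow0$ and then $\Omega\uparrow M$. The limit is a nonnegative harmonic function on a complete Ricci-flat manifold. By Yau's Liouville theorem [Y] it is a constant $\Gamma'(\xi)$. This constant is quadratic in $\xi$, and $\Gamma'(\xi)\le V_\xi$.

Let $u\le V_\xi$ be harmonic. Dini's theorem on $\partial\Omega$ and the maximum principle give $u\le\lim_\epsilon u^\epsilon_{\Omega,\xi}$. So $u\le\Gamma'(\xi)$, and $u$ is constant by Yau's theorem. Taking $u=\Gamma(\xi)$ shows that $\Gamma=\Gamma'$. This proves (1) and (2).

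Part (3) is the strong minimum principle for the superharmonic function $V_\xi$.

For (4), note that (11) and (12) hold for every $A\in\mathfrak t$. If $Y_A$ is parallel, then $\xi=GA$ is constant by (12), and $V_\xi=|Y_A|^2$ is constant. Conversely, let $V_\xi$ be constant. Then $\xi$ is a null vector of the semidefinite form $G^{-1}-\Gamma$ on $M^\circ$. So $A=G^{-1}\xi=\Gamma\xi$ is constant there. Thus $|Y_A|^2=\xi(A)$ is constant, and $Y_A$ is parallel by (11). ∎

### 4.3 Proof of Theorem C

**(1) ⇒ (2).** Let $X$ be a complete component of $M_\beta^+$. It is $T$-invariant. Let $\psi$ be the $g_\beta$-distance in $X$ from a $T$-orbit. This function is proper and $T$-invariant. By (10), $|d\psi|_g^2\le s_+$ almost everywhere, and $s_+$ is continuous on all of $M$.

If $X\ne M$, follow a smooth path in $M$ from a point of $X$ until it first leaves $X$. Then $\psi$ is bounded along this part of the path. So that part stays in a compact subset of $X$, a contradiction.

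**(2) ⇔ (3).** For each $\zeta$, the function $F_{ij}(\mu(\zeta),\zeta)$ is $I_\zeta$-holomorphic, hence harmonic. So $h(\mu)(\xi)$ is harmonic on $M$.

If (2) holds, (9) gives $-h(\mu)(\xi)\le V_\xi$. By Lemma 6(2), $h(\mu)$ is constant. The polynomial $h$ is then constant, because $\mu(M^\circ)$ is open.

For constant $h=q$, condition (2) says that $V_\xi+q(\xi)>0$ everywhere for all $\xi\ne0$. By Lemma 6(3), this is exactly (3).

**(2) and (3) ⇒ (1).** Choose $o$ and $R_0$ with $B(R_0)\subset M^\circ$. By compactness, $V_\xi+q(\xi)\ge c|\xi|^2$ on this ball. The function $V_\xi+q(\xi)$ is nonnegative on $M$, so Lemmas 5 and 2 give
$$V_\xi+q(\xi)\ge\frac{c'|\xi|^2}{(1+\rho)^2}\quad\text{on }M.$$

Let $w\in\mathfrak a$ be a unit eigenvector of $S$ with eigenvalue $s$, and put $\xi=Y^*w$. By (8), $s=V_\xi+q(\xi)=1+q(\xi)$. Either $s\ge\frac12$, or $\|q\|\,|\xi|^2\ge\frac12$. Combining the two cases gives
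$$s_-\ge c''(1+\rho)^{-2}.$$
By (10), the proper $T$-invariant function $\log(1+d_g(T\cdot o,\cdot))$ has bounded gradient for $g_\beta$. Hence $g_\beta$ is complete.

**The complex structures.** The torus preserves the forms (7), with the same moment map $\mu$. Since $g_\beta$ is complete, Corollary A′ gives a second action $*$ of $T_{\mathbb C}$ on $M$, holomorphic for the new complex structure at $\zeta$.

The map $\Phi_\zeta$ is holomorphic and $T$-equivariant, so $\Phi_\zeta(t*x)=t\cdot\Phi_\zeta(x)$ for all $t\in T_{\mathbb C}$. By (6), $\Phi_\zeta(x)\in T_{\mathbb C}\cdot x$. Hence $\Phi_\zeta$ is onto, and every orbit $O=T_{\mathbb C}\cdot x$ is its own preimage.

For both actions, the stabiliser of a point is the complexification of its stabiliser in $T$. Indeed, the $A$-component of the Kähler moment map is $T$-invariant, and it is strictly monotone along the flow of $iA$ unless $Y_A$ vanishes at the point.

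So $O$ is a union of $*$-orbits of its own dimension. These are open in the connected manifold $O$, so there is only one. Thus $\Phi_\zeta|_O$ is an equivariant map between homogeneous spaces with the same stabiliser, and is bijective. Therefore $\Phi_\zeta$ is a biholomorphism. It preserves the symplectic forms by construction.

**Dependence on $q$.** The choice $F=-\frac12q(\eta)(1+|\zeta|^2)^{-2}$ defines a twisting form with $h=q$.

Whenever $h$ is constant, $d\Theta_c=0$ gives $d\theta_i\wedge dy^i_c=0$. So the 2-form $d\theta_i$ lies in the ideal generated by the $dy^j_c$, for each $c=1,2,3$. This forces $d\theta_i=0$. Write $\theta_i=d\chi_i$. Then (7) is the pull-back of the same expression with $\theta=0$ under the diffeomorphism $x\mapsto\exp(\chi(\mu(x)))\cdot x$. ∎

### 4.4 Proof of Corollary C′

The components of the moment map are holomorphic sections $\sigma$ of bundles $\mathcal O(m)$ over $Z$. For $m\le0$ they are constant, so let $m\ge1$.

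Each Fourier component of $\sigma$ under $T$ is again a holomorphic section. A nonzero component of nonzero weight grows exponentially along a flow line of some $I_\zeta Y_A$. That flow has bounded speed, which contradicts Theorem A. So $\sigma$ is $T_{\mathbb C}$-invariant.

Near the twistor line of a point $x\in M^\circ$, the map $\mu:Z\to\mathfrak t^*_{\mathbb C}\otimes\mathcal O(2)$ is a submersion. Since $\dim T=n$, its fibres are locally $T_{\mathbb C}$-orbits. Thus $\sigma$ descends to a neighbourhood of the section $\eta_{\mu(x)}$.

Expand it in powers of $\eta-\eta_{\mu(x)}$. The coefficients of order $d$ are sections of $\mathcal O(m-2d)$ on $\mathbb P^1$, so they vanish for $2d>m$. Hence $\sigma$ is a polynomial in $\mu$ near this line, and on all of $Z$ by analytic continuation. ∎

### 4.5 Optimality in Theorem B(3)

Let $M=\mathbb H$ with its standard triholomorphic circle action, so that $|Y|=\rho$ and $|\mu|=\rho^2/2$. For even $p\ge2$, let $\mathcal O(-p)$ act with Hamiltonian $\mu(\zeta)^{p/2+1}$.

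Up to a constant, $h(y)$ is the Serre pairing of $\lambda$ with $\eta_y^{p/2-1}$. So we can fix a direction of $\lambda$ and a ray in $\mathbb H$ along which the eigenvalue of $S$ on $\mathfrak a$ is $1-c|\lambda|\rho^p$, with $c>0$.

This ray leaves $M^+_{\beta_\lambda}$ at $R_\lambda=(c|\lambda|)^{-1/p}$. By (10), until then it stays within $g_{\beta_\lambda}$-distance $R_\lambda$ of the origin. So the closed ball of that radius in $M^+_{\beta_\lambda}$ is not compact.

By §4.1, $U_{\beta_\lambda}$ embeds isometrically in $M^+_{\beta_\lambda}$, and the embedding fixes the origin. The metric on $U_{\beta_\lambda}$ is at least $\frac12g$. Hence $U_{\beta_\lambda}$ cannot contain $B(2R_\lambda)$, and the exponent $1/p$ is optimal. ∎
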